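\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\ADIF}{\textsc{ADIF}}
\newcommand{\FOL}{\textsc{FOL}}
\newcommand{\Str}{\mathfrak{A}}
\newcommand{\Hyp}{\mathfrak{X}}
\newcommand{\Game}{}
\newcommand{\EA}{{\exists\forall}}
\newcommand{\AllEx}{{\forall\exists}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\Fnc}{\mathrm{Fnc}}
\newcommand{\ext}{\mathsf{ext}}
\newcommand{\spt}{\mathsf{sup}}
\newcommand{\free}{\mathsf{free}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\rst}{{\upharpoonright}}
\newcommand{\dec}{\downarrow}
\newcommand{\chl}{\circlearrowright}
\newcommand{\hq}[2]{\langle #1\rangle^{#2}}
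\newcommand{\IG}{\mathcal{G}^{\Str}_{\varphi}}

\title{A Short Proof of the Game-Theoretic Semantics of\\
Alternating (In)Dependence-Friendly Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bellier, Benerecetti, Della Monica, and Mogavero introduced \emph{Alternating
Dependence/Independence-Friendly Logic} (\ADIF) as a logic of imperfect
information in which both players are restricted at once. Its compositional
semantics is based on \emph{hyperteams}. Their main theorem states that, on
finite structures, the truth of a prenex sentence is decided by an
infinite-duration game of perfect information, the \emph{independence game}.
The original proof passes through a refinement preorder on hyperteams and a
second-order extension of the logic. In this paper, we give a short,
self-contained proof that needs neither. We read a hyperteam as a
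\emph{quantifier} over assignments, which yields the \emph{Herbrand-Skolem
semantics} by a three-step computation. We then show that the winner of the
resulting finite game on functions also wins the independence game, by
remembering only the opponent's most recent answers.
\end{abstract}

\section{Introduction}

\emph{Informational independence} arises in logic when the value of a
quantified variable has to be chosen without access to some earlier choices.
The branching quantifiers of \citet{Hen61} and the \emph{Independence-Friendly
Logic} of \citet{HS89} both express such constraints. \citet{Hod97} gave the
latter a compositional semantics over sets of assignments, now called
\emph{teams}, on which \emph{Dependence Logic} \citep{Vaa07} is also built. A
team describes the uncertainty of a single player. Accordingly, truth in these
logics restricts only the verifier, Eloise, falsity restricts only the
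falsifier, Abelard, and a sentence can be neither true nor false.

\emph{Alternating Dependence/Independence-Friendly Logic} (\ADIF) was proposed
by \citet{ADIF} to remove this asymmetry, following earlier work of the same
authors on temporal logic \citep{GFG}. Formulae are evaluated on sets of teams,
called \emph{hyperteams}, and every sentence is either true or false. Their
development culminates in a \emph{game-theoretic semantics}: a prenex sentence
is true in a finite structure if Eloise wins its \emph{independence game}, and
false if Abelard does. As in the team-building game of \citet{Bra13}, the
players go through the sentence repeatedly. Here, however, a position holds
just one assignment, and the constraints are enforced by a parity-like
condition on infinite plays.

The only proof of this theorem known to us is the original one, whose
dependency graphs involve seventeen auxiliary results. Most of them serve to
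establish a \emph{Herbrand-Skolem theorem}, which turns a quantifier prefix
into a reversed prefix of function quantifiers. That proof eliminates the
innermost quantifier first. It thus has to manipulate formulae mixing the two
kinds of quantifier, in an extension of the logic called Meta-\ADIF, and to
prove refinement and double-dualisation theorems for them.

In this work we prove the same theorem from the definitions, with four
auxiliary results. We regard a hyperteam as a quantifier binding one
assignment. Dualisation does not change this quantifier, and extension puts a
function quantifier in front of it. If the \emph{outermost} quantifier is
eliminated first, these two facts give the Herbrand-Skolem theorem at once,
with no side conditions on variables. For the game, we record the latest value
played for each variable on each argument in a \emph{table}. An infinite play
is lost by the owner of the innermost table that never stops changing. The
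player who wins the game on functions then simply responds to the opponent's
current tables.

Several ingredients are not new. Lemmata~\ref{lem:laws} and~\ref{lem:fol}
correspond to the dualisation, extension, and first-order adequacy results of
\citet{ADIF}, and are reproved here. Their winning strategy, like ours, answers
a guess of the opponent's functions and relies on the eventual stability of
that guess. Reading a family of sets as a monotone quantifier is classical
\citep{BC81}, and \citet{Eng12} studies such quantifiers in team semantics.
Dualisation is, up to non-minimal sets, the blocker construction of
\citet{EF70}, and revising a guess until it stabilises is the idea of
identification in the limit \citep{Gol67}. Our contribution is the direct
induction, which makes the intermediate theory unnecessary, and the analysis of
plays by tables, which replaces the Skolemisation and bucket-soundness
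lemmata.

\section{Alternating Dependence/Independence-Friendly Logic}
\label{sec:adif}

We recall the definitions of \citet{ADIF}, following the arXiv version of April
2023 in a lighter notation. Fix a countably infinite set of variables and a
relational structure $\Str$ with non-empty domain $A$. The structure may be
infinite until Section~\ref{sec:game}, and the axiom of choice is assumed.

\subsection{Syntax}

Each quantifier carries the \emph{constraint set} $V$ of the variables that its
player may see. The original decorations $+W$ and $-W$ correspond to taking for
$V$ the finite set $W$ and its complement, respectively.

\begin{definition}[\ADIF\ Syntax]
The formulae of \ADIF\ are given by the following grammar, where $V$ is a finite
or cofinite set of variables:
\[
\varphi ::= \bot \mid \top \mid R(\vec x) \mid \neg\varphi \mid
\varphi\wedge\varphi \mid \varphi\vee\varphi \mid
\exists^{V}x.\,\varphi \mid \forall^{V}x.\,\varphi .
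\]
\end{definition}

The \emph{support} $\spt(\varphi)$ is the set of variables that are free in the
classical sense, constraint sets being ignored. The set $\free(\varphi)$ is
defined by the classical clauses, except for quantifiers. If
$x\in\free(\varphi)$, then
$\free(\Q^{V}x.\,\varphi)=(\free(\varphi)\setminus\{x\})\cup V$. Otherwise the
quantifier is \emph{vacuous} and $\free(\Q^{V}x.\,\varphi)=\free(\varphi)$. A
\emph{sentence} is a formula with $\free(\varphi)=\emptyset$. The fragment
\FOL\ consists of the formulae all of whose quantified subformulae
$\Q^{V}x.\,\theta$ have $V=\spt(\theta)\setminus\{x\}$. A \emph{prenex} formula
is a quantifier prefix followed by a \FOL\ matrix, for instance a
quantifier-free one.

\subsection{Semantics}

An \emph{assignment} $s$ is a partial map from variables to $A$, and
$\varepsilon$ is the empty one. We write $s\models\psi$ for Tarskian
satisfaction in $\Str$. A \emph{hyperteam} over a set of variables $U$ is a set
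$\Hyp$ of \emph{teams}, each of which is a set of assignments with domain $U$.
Let $\Fnc_V$ be the set of maps $f$ from assignments to $A$ such that
$f(s)=f(s\rst V)$ for all $s$, and put $s[x\gets f]=s[x\mapsto f(s)]$. The
\emph{dual} and the \emph{extension} of a hyperteam are
\begin{align*}
\overline{\Hyp} &= \{\, \Gamma(\Hyp) : \Gamma \text{ is a map on } \Hyp
  \text{ with } \Gamma(X)\in X \text{ for all } X\in\Hyp \,\},\\
\ext_V(\Hyp,x) &= \{\, \{s[x\gets f] : s\in X\} : X\in\Hyp,\ f\in\Fnc_V \,\},
\end{align*}
where $\Gamma(\Hyp)$ is the image of $\Gamma$. A \emph{bipartition} of $\Hyp$
is a pair of disjoint, possibly empty, subsets with union $\Hyp$.

Satisfaction depends on a \emph{flag} $\alpha\in\{\EA,\AllEx\}$, and
$\overline\alpha$ denotes the other flag. For a property $P$ of assignments,
we introduce the notation
\[
\hq{\Hyp}{\EA}s.\,P(s) \;:\Longleftrightarrow\;
  \exists X\in\Hyp\ \forall s\in X\ P(s),
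\qquad
\hq{\Hyp}{\AllEx}s.\,P(s) \;:\Longleftrightarrow\;
  \forall X\in\Hyp\ \exists s\in X\ P(s).
\]
The operators $\exists$ and $\wedge$ are called \emph{coherent} with $\EA$,
while $\forall$ and $\vee$ are coherent with $\AllEx$.

\begin{definition}[\ADIF\ Semantics]
\label{def:sem}
For a hyperteam $\Hyp$ over a superset of $\spt(\varphi)$, the relation
$\Hyp\models^{\alpha}\varphi$ is defined as follows:
\begin{enumerate}
\item if $\varphi$ is $\bot$, $\top$, or $R(\vec x)$, then
  $\Hyp\models^{\alpha}\varphi$ iff $\hq{\Hyp}{\alpha}s.\,(s\models\varphi)$;
\item $\Hyp\models^{\alpha}\neg\varphi$ iff
  $\Hyp\not\models^{\overline\alpha}\varphi$;
\item $\Hyp\models^{\EA}\varphi_1\wedge\varphi_2$ iff every bipartition
  $(\Hyp_1,\Hyp_2)$ of $\Hyp$ has $\Hyp_1\models^{\EA}\varphi_1$ or
  $\Hyp_2\models^{\EA}\varphi_2$;
\item $\Hyp\models^{\AllEx}\varphi_1\vee\varphi_2$ iff some bipartition
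  $(\Hyp_1,\Hyp_2)$ of $\Hyp$ has $\Hyp_1\models^{\AllEx}\varphi_1$ and
  $\Hyp_2\models^{\AllEx}\varphi_2$;
\item if $\Q$ is coherent with $\alpha$, then
  $\Hyp\models^{\alpha}\Q^{V}x.\,\varphi$ iff
  $\ext_V(\Hyp,x)\models^{\alpha}\varphi$;
\item\label{sem:dual} if the main operator of $\varphi$ is a quantifier or a
  binary connective not coherent with $\alpha$, then
  $\Hyp\models^{\alpha}\varphi$ iff
  $\overline{\Hyp}\models^{\overline\alpha}\varphi$.
\end{enumerate}
\end{definition}

A sentence $\varphi$ is \emph{true} in $\Str$, written $\Str\models\varphi$, if
the \emph{trivial hyperteam} $\{\{\varepsilon\}\}$ satisfies it under both
flags.

\subsection{Fundamentals}

The expression $\hq{\Hyp}{\alpha}s$ behaves like a quantifier. It is clearly
\emph{monotone}: it is preserved when $P$ is replaced by a property that
follows from $P$ on the assignments occurring in $\Hyp$. Beyond this, we only
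need the three laws below. All proofs are given in full in the appendices.

\begin{lemma}[Quantifier Laws]
\label{lem:laws}
For all hyperteams $\Hyp$, flags $\alpha$, and properties $P$:
\begin{enumerate}
\item\label{law:neg} $\neg\,\hq{\Hyp}{\alpha}s.\,P(s)$ iff
  $\hq{\Hyp}{\overline\alpha}s.\,\neg P(s)$;
\item\label{law:dual} $\hq{\Hyp}{\alpha}s.\,P(s)$ iff
  $\hq{\overline{\Hyp}}{\overline\alpha}s.\,P(s)$;
\item\label{law:ext} if $\Q$ is coherent with $\alpha$, then
  $\hq{\ext_V(\Hyp,x)}{\alpha}s.\,P(s)$ iff
  $\Q f\in\Fnc_V\ \hq{\Hyp}{\alpha}s.\,P(s[x\gets f])$.
\end{enumerate}
\end{lemma}

\section{Adequacy and Herbrand-Skolem Semantics}
\label{sec:hs}

On first-order formulae, satisfaction amounts to applying the hyperteam
quantifier to Tarskian satisfaction.

\begin{lemma}[\FOL\ Adequacy]
\label{lem:fol}
For every \FOL\ formula $\psi$, hyperteam $\Hyp$ over a superset of
$\spt(\psi)$, and flag $\alpha$, we have $\Hyp\models^{\alpha}\psi$ iff
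$\hq{\Hyp}{\alpha}s.\,(s\models\psi)$.
\end{lemma}

Now consider a prefix, read from left to right. By Lemma~\ref{lem:laws}, each
of its quantifiers puts a function quantifier \emph{in front of} the quantifier
built so far. The function quantifiers therefore come out in reverse order.
Given the variables $x_1,\dots,x_n$ of the prefix, we abbreviate
$s[x_1\gets f_1]\cdots[x_n\gets f_n]$ as $s[f_1,\dots,f_n]$.

\begin{theorem}[Herbrand-Skolem Theorem]
\label{thm:hs}
Let $\varphi=\Q_1^{V_1}x_1\dots\Q_n^{V_n}x_n.\,\psi$ with $\psi$ in \FOL. For
every hyperteam $\Hyp$ over a superset of $\spt(\varphi)$ and every flag
$\alpha$,
\[
\Hyp\models^{\alpha}\varphi
\quad\text{iff}\quad
\Q_n f_n\in\Fnc_{V_n}\ \cdots\ \Q_1 f_1\in\Fnc_{V_1}\
\hq{\Hyp}{\alpha}s.\,\bigl(s[f_1,\dots,f_n]\models\psi\bigr).
\]
\end{theorem}

On the trivial hyperteam, $\hq{\Hyp}{\alpha}s.\,P(s)$ is just $P(\varepsilon)$,
for either flag. Hence, for a sentence,
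\begin{equation}
\label{eq:hs}
\Str\models\varphi
\quad\text{iff}\quad
\Q_n f_n\in\Fnc_{V_n}\ \cdots\ \Q_1 f_1\in\Fnc_{V_1}\
\bigl(\varepsilon[f_1,\dots,f_n]\models\psi\bigr).
\end{equation}

\begin{example}
\label{exm:hs}
Let $A=\{0,1\}$. The sentence
$\varphi_a=\exists^{\emptyset}x\,\forall^{\emptyset}y.\,(x=y)$ is true, because
every constant chosen for $y$ can be matched by a constant for $x$. The
sentence $\varphi_b=\exists^{\emptyset}x\,\forall^{\{x\}}y.\,(x=y)$ is false,
because the function $y=1-x$ has no fixed point.
\end{example}

\section{Game-Theoretic Semantics}
\label{sec:game}

From now on, $\Str$ is finite and $\varphi$ is a prenex sentence with matrix
$\psi$. As in \citet{ADIF}, no variable is quantified twice in the prefix.
Their game steps over vacuous quantifiers by forced moves that assign no value,
and these quantifiers do not affect~\eqref{eq:hs} either (see
Appendix~\ref{app:game}). We therefore list only the non-vacuous ones,
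$\Q_1^{V_1}x_1,\dots,\Q_n^{V_n}x_n$. Since $\varphi$ is a sentence,
\begin{equation}
\label{eq:scope}
V_i\subseteq\{x_1,\dots,x_{i-1}\} \text{ for all } i,
\qquad
\spt(\psi)\subseteq\{x_1,\dots,x_n\}.
\end{equation}
Eloise \emph{owns} $x_i$ if $\Q_i=\exists$, and Abelard owns it otherwise.

The game alternates between a \emph{decision phase} $\dec$, in which the
variables receive values, and a \emph{challenge phase} $\chl$, in which the
owners may revise them.

\begin{construction}[Independence Arena]
The positions are the triples $(i,s,\dec)$ with
$\dom(s)=\{x_1,\dots,x_{i-1}\}$ and the triples $(i,s,\chl)$ with
$\dom(s)=\{x_1,\dots,x_n\}$, where $1\le i\le n+1$. Play starts at
$(1,\varepsilon,\dec)$. For $i\le n$, the owner of $x_i$ moves as follows:
\begin{enumerate}
\item from $(i,s,\dec)$, by \emph{deciding}, to $(i+1,s[x_i\mapsto a],\dec)$
  for some $a\in A$;
\item from $(i,s,\chl)$, by \emph{confirming}, to $(i+1,s,\chl)$;
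\item from $(i,s,\chl)$, by \emph{challenging}, to
  $(i+1,(s\rst\{x_1,\dots,x_{i-1}\})[x_i\mapsto a],\dec)$ for some
  $a\neq s(x_i)$.
\end{enumerate}
The only move from $(n+1,s,\dec)$ leads to $(1,s,\chl)$, and $(n+1,s,\chl)$ is
terminal.\footnote{\citet{ADIF} describe $\dom(s)$ as the set of free variables
of the current subformula, or of $\psi$ in the challenge phase. This is the set
given here whenever all the $x_i$ are free in $\psi$. A variable occurring only
in constraint sets must be kept as well, since their decision moves only add
values and would otherwise leave the arena.}
\end{construction}

A decision or challenge on $x_i$ is called a \emph{write} of $x_i$. If it
produces the assignment $s$, its \emph{argument} is $s\rst V_i$ and its
\emph{value} is $s(x_i)$. A function \emph{agrees} with the write if it maps
the argument to the value. The winning condition watches for writes that
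contradict earlier ones.

\begin{construction}[Independence Game]
The game $\IG$ is played on the independence arena. Each $x_i$ has a
\emph{bucket}, initially $\Fnc_{V_i}$. A write of $x_i$ removes from this bucket
the functions that do not agree with it. If none is left, the write is a
\emph{cheat}, and the bucket is reset to all functions in $\Fnc_{V_i}$ that
agree with the write. Fix natural numbers $p_1<\dots<p_n$ with $p_i$ even iff
$\Q_i=\forall$. A cheat on $x_i$ has priority $p_i$, and every other move has
priority $0$. Eloise wins
\begin{enumerate}
\item a finite play ending in $(n+1,s,\chl)$ iff $s\models\psi$;
\item an infinite play iff the largest priority occurring infinitely often is
  even.
\end{enumerate}
Abelard wins all other plays.
\end{construction}

Strategies may depend on the whole history, and a player \emph{wins the game}
if some strategy of that player wins every play compatible with it.

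To analyse a play, we attach to each $x_i$ a \emph{table} $t_i\in\Fnc_{V_i}$,
initially a fixed constant function. A write of $x_i$ with argument $u$ and
value $a$ sets the entry $t_i(u)$ to $a$ and leaves all other entries
unchanged. Tables are not part of the game, but both players can compute them
from the history. In an infinite play, we say that $x_i$ \emph{settles} if
$t_i$ is eventually constant in time.

\begin{lemma}[Tables]
\label{lem:tables}
The following hold along every play.
\begin{enumerate}
\item\label{tab:inv} At a position with assignment $s$, we have
  $t_j(s)=s(x_j)$ for all $x_j\in\dom(s)$.
\item\label{tab:eq} If the play is infinite, the following are equivalent:
  (a)~there are finitely many cheats on $x_i$; (b)~$x_i$ settles; (c)~a single
  function in $\Fnc_{V_i}$ agrees with all but finitely many writes of $x_i$.
\item\label{tab:win} If the play is infinite, some variable does not settle,
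  and the owner of the last such variable in the prefix loses.
\end{enumerate}
\end{lemma}

The reversed order in~\eqref{eq:hs} is exactly the one that
Item~\ref{tab:win} calls for. A player's function for $x_k$ is chosen in
response to the opponent's functions for the variables \emph{after} $x_k$. Once
those variables have settled, the response stops changing, so $x_k$ settles
too. This leads to the main theorem.

\begin{theorem}[Game-Theoretic Semantics]
\label{thm:game}
Let $\Str$ be a finite structure and $\varphi$ a prenex \ADIF\ sentence. Then
$\Str\models\varphi$ iff Eloise wins $\IG$, and $\Str\not\models\varphi$ iff
Abelard wins $\IG$.
\end{theorem}

\begin{example}
Return to Example~\ref{exm:hs}. For $\varphi_a$, Eloise keeps giving $x$ the
value stored in the table of $y$. Either the play ends with $x=y$, or Abelard
changes that table infinitely often and loses. For $\varphi_b$, Abelard always
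writes $y=1-x$. Eloise can prolong the play by flipping $x$ forever, and the
value of $y$ then flips forever too. Nevertheless, the table of $y$ settles and
that of $x$ does not, so she loses.
\end{example}

\section{Discussion}

We have derived the game-theoretic semantics of \ADIF\ from three laws of the
hyperteam quantifier and one lemma on tables. Determinacy of the game follows
from the proof, as it does in the original one. Finiteness of the structure is
used only once, to know that a table has finitely many entries.

The argument also gives a concrete description of the game. The winning
strategy consults only the current position and the opponent's tables, that is,
$|A|^{|V_j|}$ domain elements for each variable $x_j$ of the opponent.
Moreover, the writes of $x_i$ are exactly the moves into positions
$(i+1,s,\dec)$. By Lemma~\ref{lem:tables}, $x_i$ thus settles iff its value is
a function of the values of $V_i$ on those of these positions that are visited
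infinitely often. The winning condition is therefore a Muller condition on the
arena, which can be stated without buckets. Our proof says nothing about a game
for infinite structures or for non-prenex sentences.

\appendix

\section{Proofs of Section~\ref{sec:adif}}

The dependencies among the results are as follows.
\[
\text{Lemma~\ref{lem:laws}}\longrightarrow
\text{Lemma~\ref{lem:fol}}\longrightarrow
\text{Theorem~\ref{thm:hs}}\longrightarrow
\text{Theorem~\ref{thm:game}}\longleftarrow
\text{Lemma~\ref{lem:tables}}
\]

\begin{proof}[Proof of Lemma~\ref{lem:laws}]
Item~\ref{law:neg} is De Morgan's law.

For Item~\ref{law:dual}, every team of $\Hyp$ contains an assignment satisfying
$P$ iff some choice function on $\Hyp$ picks only such assignments, that is,
iff some team of $\overline{\Hyp}$ consists of such assignments. This is the
case $\alpha=\AllEx$. Applying it to $\neg P$ and negating both sides gives the
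case $\alpha=\EA$.

For Item~\ref{law:ext}, unfold the definition of $\ext_V$. If $\alpha=\EA$,
both sides say
\[
\exists f\in\Fnc_V\ \exists X\in\Hyp\ \forall s\in X\ P(s[x\gets f]).
\]
If $\alpha=\AllEx$, both say the same with $\exists$ and $\forall$ exchanged.
\end{proof}

\section{Proofs of Section~\ref{sec:hs}}

In both proofs below we may assume that the main operator, when it is a
quantifier or a binary connective, is coherent with $\alpha$. Indeed, if it is
not, replace $(\Hyp,\alpha)$ by $(\overline{\Hyp},\overline\alpha)$. This
preserves the left-hand side of the claim by
Definition~\ref{def:sem}(\ref{sem:dual}), and the right-hand side by
Lemma~\ref{lem:laws}(\ref{law:dual}).

\begin{proof}[Proof of Lemma~\ref{lem:fol}]
We use induction on $\psi$, for all $\Hyp$ and $\alpha$. Constants and atoms
hold by definition, and negation follows from
Lemma~\ref{lem:laws}(\ref{law:neg}).
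\begin{itemize}
\item \textbf{[$\psi=\psi_1\vee\psi_2$, $\alpha=\AllEx$]} By induction,
  $\Hyp\models^{\alpha}\psi$ iff the teams can be split into two parts so that
  each team in part $i$ contains an assignment satisfying $\psi_i$. Each team
  can be placed independently of the others. Hence this holds iff every team
  contains an assignment satisfying $\psi_1\vee\psi_2$.
\item \textbf{[$\psi=\psi_1\wedge\psi_2$, $\alpha=\EA$]} By induction,
  $\Hyp\not\models^{\alpha}\psi$ iff the teams can be split so that each team
  in part $i$ contains an assignment falsifying $\psi_i$. As before, this holds
  iff every team contains an assignment falsifying $\psi_1\wedge\psi_2$.
\item \textbf{[$\psi=\Q^{V}x.\,\theta$, $\Q$ coherent with $\alpha$]} By
  induction and Lemma~\ref{lem:laws}(\ref{law:ext}),
  \[
  \Hyp\models^{\alpha}\psi \quad\text{iff}\quad
  \Q f\in\Fnc_V\ \hq{\Hyp}{\alpha}s.\,(s[x\gets f]\models\theta).
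  \]
  If $\Q=\exists$, then $s[x\gets f]\models\theta$ implies $s\models\psi$ for
  every $f$, and the converse holds when $f$ is a Skolem function for $\theta$.
  If $\Q=\forall$, then $s\models\psi$ implies $s[x\gets f]\models\theta$ for
  every $f$, and the converse holds when $f$ is a Skolem function for
  $\neg\theta$. These Skolem functions exist in $\Fnc_V$, because
  $V=\spt(\theta)\setminus\{x\}$. In both cases, monotonicity gives the claim.
  \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hs}]
We use induction on $n$, for all $\Hyp$ and $\alpha$. The case $n=0$ is
Lemma~\ref{lem:fol}. Let $\varphi=\Q_1^{V_1}x_1.\,\varphi'$ with $\Q_1$
coherent with $\alpha$, and put $\mathfrak{Y}=\ext_{V_1}(\Hyp,x_1)$. With each
$f_i$ ranging over $\Fnc_{V_i}$,
\begin{align*}
\Hyp\models^{\alpha}\varphi
&\iff \mathfrak{Y}\models^{\alpha}\varphi'\\
&\iff \Q_nf_n\cdots\Q_2f_2\ \hq{\mathfrak{Y}}{\alpha}s.\,
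      \bigl(s[x_2\gets f_2]\cdots[x_n\gets f_n]\models\psi\bigr)\\
&\iff \Q_nf_n\cdots\Q_2f_2\,\Q_1f_1\ \hq{\Hyp}{\alpha}s.\,
      \bigl(s[f_1,\dots,f_n]\models\psi\bigr).
\end{align*}
The three steps are the definition of the semantics, the induction hypothesis,
and Lemma~\ref{lem:laws}(\ref{law:ext}) for each fixed $f_2,\dots,f_n$.
\end{proof}

\begin{remark}
This remark is not needed for Theorem~\ref{thm:game}. \citet{ADIF} state their
Herbrand-Skolem theorem in Meta-\ADIF, relative to a map $F$ from variables to
functions. That form follows in the same way. Let $\psi$ be quantifier-free,
and let $F$ be finite and \emph{acyclic}: its domain can be ordered so that
each function reads, within $\dom(F)$, only earlier variables. Every assignment
$s$ then has a unique extension $s^F$ to $\dom(s)\cup\dom(F)$ with
$s^F(y)=F(y)(s^F)$ for the new variables $y$. In Meta-\ADIF, atoms are evaluated
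at $s^F$ instead of $s$, and the meta quantifiers update $F$. The two proofs
above thus apply unchanged, with $s[f_1,\dots,f_n]^F\models\psi$ as the
innermost condition. On the other hand, the reversed prefix of meta quantifiers
unfolds to the same expression with $s^G\models\psi$, where
$G=F[x_1\mapsto f_1,\dots,x_n\mapsto f_n]$. Their hypotheses are that the $x_i$
are distinct and outside $\dom(s)$, and that $V_i$ avoids $\dom(F)$ and
$x_i,\dots,x_n$. So $G$ is acyclic, with $x_1,\dots,x_n$ listed first, and
$s[f_1,\dots,f_n]^F$ satisfies the equations defining $s^G$. The two
assignments are therefore equal.
\end{remark}

\section{Proofs of Section~\ref{sec:game}}
\label{app:game}

We first justify the convention on vacuous quantifiers. Suppose that $y$ lies
in $\spt(\psi)$ or in the constraint set of a non-vacuous quantifier of the
prefix. Moving outwards from there, $y$ stays free until a quantifier on $y$ is
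reached. Since $\varphi$ is a sentence, one is reached. It is non-vacuous, and
it is the only quantifier on $y$ in the prefix. This proves~\eqref{eq:scope}.
It also shows that a vacuously quantified variable is read neither by $\psi$
nor by the function of a non-vacuous quantifier, so its function quantifier can
be deleted from~\eqref{eq:hs}.

\begin{proof}[Proof of Lemma~\ref{lem:tables}]
\textbf{[Item~\ref{tab:inv}]} The claim is trivial at the initial position, and
only writes change the assignment or the tables. After a write of $x_i$, the
assigned variables are $x_1,\dots,x_i$. For $j=i$ the claim holds by the update
of $t_i$. For $j<i$ it is preserved, since $t_j$ and the values of
$x_1,\dots,x_j$ are unchanged and $V_j\subseteq\{x_1,\dots,x_{j-1}\}$.

\textbf{[Item~\ref{tab:eq}]} (a)$\Rightarrow$(b). From some point on there are
no cheats on $x_i$, so its bucket only shrinks and stays non-empty. Any two
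later writes thus agree with a common function, and have the same value if they
have the same argument. Hence each entry of $t_i$ changes at most once more,
and there are finitely many entries.

(b)$\Rightarrow$(c). The table agrees with each write just after that write, so
the final table agrees with all but finitely many writes.

(c)$\Rightarrow$(a). Consider a time after which all writes of $x_i$ agree with
$f$. The next cheat on $x_i$, if there is one, puts $f$ in the bucket. It is
never removed, so no further cheat on $x_i$ occurs.

\textbf{[Item~\ref{tab:win}]} An infinite play contains infinitely many
challenges. A challenge on $x_i$ from an assignment $s$ has argument
$s\rst V_i$ and a value different from $s(x_i)$, which is $t_i(s)$ by
Item~\ref{tab:inv}. So every challenge changes a table, and some variable does
not settle. Let $x_k$ be the last such variable. By Item~\ref{tab:eq}, the
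largest priority occurring infinitely often is $p_k$, which is even iff Abelard
owns $x_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
Consider the \emph{function game} with $n$ moves in which, for $i=n,\dots,1$ in
this order, the owner of $x_i$ chooses $f_i\in\Fnc_{V_i}$. Eloise wins if the
\emph{outcome} $\varepsilon[f_1,\dots,f_n]$ satisfies $\psi$, and Abelard wins
otherwise. By~\eqref{eq:scope}, the outcome is the unique assignment $s$ on
$\{x_1,\dots,x_n\}$ with $s(x_i)=f_i(s)$ for all $i$. By~\eqref{eq:hs} and De
Morgan's laws, Eloise has a winning strategy in the function game if
$\Str\models\varphi$, and Abelard has one otherwise. Call this player $\mathsf
W$, and the strategy $\sigma$. Since the two players cannot both win $\IG$, it
suffices to show that $\mathsf W$ wins it.

At each moment of a play of $\IG$, let $g_n,\dots,g_1$ be the play of the
function game in which $\mathsf W$ follows $\sigma$ and the opponent chooses
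the current table $t_j$ for each of the opponent's variables $x_j$. Player
$\mathsf W$ always gives an owned variable $x_i$ the value $g_i(s)$, where $s$
is the current assignment. In the decision phase, this means writing that
value. In the challenge phase, it means confirming if $g_i(s)=s(x_i)$, and
challenging with the value $g_i(s)$ otherwise. We show that $\mathsf W$ wins
every play compatible with this strategy.
\begin{itemize}
\item \textbf{[Finite plays]} The play ends with a challenge phase in which all
  values of some assignment $s$ are confirmed. No table changes during this
  phase, so neither does any $g_i$. For the variables of $\mathsf W$, we have
  $g_i(s)=s(x_i)$ because $\mathsf W$ confirmed. For those of the opponent, we
  have $g_i(s)=t_i(s)=s(x_i)$ by Lemma~\ref{lem:tables}(\ref{tab:inv}). Thus
  $s$ is the outcome of a play that follows $\sigma$, and $\mathsf W$ wins.
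\item \textbf{[Infinite plays]} Let $x_k$ be the last variable that does not
  settle, and suppose that $\mathsf W$ owns it. The function $g_k$ depends only
  on the tables $t_j$ with $j>k$, so it is eventually constant. From then on,
  all writes of $x_k$ agree with one function, and $x_k$ settles by
  Lemma~\ref{lem:tables}(\ref{tab:eq}), a contradiction. Hence the opponent
  owns $x_k$, and loses by Lemma~\ref{lem:tables}(\ref{tab:win}). \qedhere
\end{itemize}
\end{proof}

\end{document}
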